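\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Approximation by bounded Sobolev maps of arbitrary order]{Weak and strong approximation by bounded Sobolev maps of arbitrary order into complete manifolds}
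\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousquet, Ponce and Van Schaftingen proved that, for integer $p\le m$, the weak and the strong density of bounded maps in $W^{1,p}(B^m;N)$ are both equivalent to a trimming property of the complete manifold $N$. We solve this problem in $W^{s,p}(B^m;N)$ for all $s>0$ and $1\le p<\infty$, with no assumption on the geometry of the closed submanifold $N\subset\R^\nu$. Bounded maps are strongly dense unless $p>1$ and $sp\in\{1,\dots,m\}$. In that case, either a trimming property of order $s$ holds and they are strongly dense, or the generic map is not even a weak limit of bounded maps. We also determine when smooth maps are strongly dense.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $N$ be a smooth connected submanifold of $\R^\nu$ without boundary, which is closed as a subset but possibly unbounded. For $0<s<\infty$ and $1\le p<\infty$, the Sobolev maps from the unit ball $B^m\subset\R^m$ into $N$ form the complete metric space
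\[
W^{s,p}(B^m;N)=\{u\in W^{s,p}(B^m;\R^\nu) : u\in N\text{ almost everywhere}\}.
\]
A basic problem is to approximate such maps by simpler ones that satisfy the same constraint.

For compact $N$, smooth maps are strongly dense if and only if $sp\ge m$ or $\pi_{\floor{sp}}(N)$ is trivial. This was proved for $s=1$ in \cite{SU,Bethuel,HL2}, for $s<1$ in \cite{BM15}, for integer $s$ in \cite{BPVS15}, and for all $s$ by Detaille \cite{Detaille}.

When $N$ is not compact, one must first ask whether \emph{bounded} maps are dense. We say that $u$ is \emph{weakly approximable} if it is the limit in measure of a sequence of maps in $(W^{s,p}\cap L^\infty)(B^m;N)$ which is bounded in $W^{s,p}$. For $s=1$ the answer is due to Bousquet, Ponce and Van Schaftingen \cite{BPVS17,BPVS18}.

\begin{theorem}[\cite{BPVS17,BPVS18}]\label{thmOld}
If $p\notin\{2,\dots,m\}$, then bounded maps are strongly dense in $W^{1,p}(B^m;N)$. If $p\in\{2,\dots,m\}$, then their strong density and the weak approximability of all maps are both equivalent to the trimming property of dimension $p$.
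\end{theorem}

This property asks that a map in $W^{1,p}(B^p;N)$ with smooth trace can be replaced by a smooth map with the same trace, at the price of a bounded factor in the energy.

To our knowledge, no such result was available for $s\ne1$. For $s>1$ there is a specific difficulty. Modifying $u$ on a cube of side $h$ by composition costs $h^{-(s-1)p}\int\abs{Du}^p$, and in \cite{BPVS17} the mesh $h$ has to be small in terms of the geometry of $N$, which may degenerate arbitrarily fast at infinity. Moreover, the inclusion $W^{s,p}\cap L^\infty\subset W^{1,sp}$, on which the compact case rests, is no longer available.

We treat all $s$ and $p$. The relevant condition is the following one.

\begin{definition}\label{defTrim}
Let $k=sp$ be an integer. For $w\in W^{s,p}(B^k;N)$ set
\[
\omega(w)=\min_{c\in\R^\nu}\norm{w-c}^p_{W^{s,p}(B^k)}.
\]
The manifold $N$ has the \emph{$(s,p)$-trimming property} if there is $C>0$ such that, for every $w\in W^{s,p}(B^k;N)$ which is essentially bounded outside $B^k_{1/4}$, there exists $\tilde w\in(W^{s,p}\cap L^\infty)(B^k;N)$ with $\tilde w=w$ outside $B^k_{1/2}$ and
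\[
\norm{\tilde w-w}^p_{W^{s,p}(B^k)}\le C\,\omega(w).
\]
\end{definition}

\begin{theorem}\label{thmMain}
Let $0<s<\infty$ and $1\le p<\infty$. If $sp\notin\{1,\dots,m\}$ or $p=1$, then bounded maps are strongly dense in $W^{s,p}(B^m;N)$. If $sp\in\{1,\dots,m\}$, then the following are equivalent:
\begin{enumerate}
\item[(a)] bounded maps are strongly dense in $W^{s,p}(B^m;N)$;
\item[(b)] every map in $W^{s,p}(B^m;N)$ is weakly approximable;
\item[(c)] the weakly approximable maps form a nonmeagre subset of $W^{s,p}(B^m;N)$;
\item[(d)] $N$ has the $(s,p)$-trimming property.
\end{enumerate}
\end{theorem}

The range of exponents in the first assertion is optimal: whenever $p>1$ and $sp$ is an integer, (d) fails for some $N$ (Proposition~\ref{propExample}). In particular, there is an obstruction when $sp=1$ and $s<1$, and the trimming property does not depend on the product $sp$ alone. For $s=1$, Theorems~\ref{thmOld} and~\ref{thmMain} show that the two trimming properties agree.

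It remains to pass from bounded maps to smooth ones. When $k=sp$ is an integer, we call $\pi_k(N)$ \emph{negligible} if, for every $y_0\in N$, each class in $\pi_k(N,y_0)$ is represented by smooth maps $b:\R^k\to N$, equal to $y_0$ outside $B^k$, with $\norm{b-y_0}_{W^{s,p}(\R^k)}$ arbitrarily small.

\begin{theorem}\label{thmSmooth}
Every map in $(W^{s,p}\cap L^\infty)(B^m;N)$ is a strong limit of maps in $C^\infty(\overline{B^m};N)$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $sp\ge m$;
\item[(b)] $sp<m$ is not an integer and $\pi_{\floor{sp}}(N)$ is trivial;
\item[(c)] $sp<m$ is an integer and $\pi_{sp}(N)$ is negligible.
\end{enumerate}
\end{theorem}

Together, Theorems~\ref{thmMain} and~\ref{thmSmooth} decide when smooth maps are strongly dense in $W^{s,p}(B^m;N)$. A negligible group need not be trivial, even for $s=1$; see Remark~\ref{remCusp}.

The main new ingredient is a construction on many scales (Proposition~\ref{propDensity}). It combines Bethuel's good and bad cubes \cite{Bethuel} and the opening of Brezis and Li \cite{BL} with a choice of thin shells, which prevents the losses at successive scales from multiplying. The necessity of trimming follows the scheme of \cite{BPVS18} and of the uniform boundedness principles of Hang and Lin \cite{HL3} and of Monteil and Van Schaftingen \cite{MVS}. The latter work already yields the meagreness statement for $s=1$.

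For $s\ne1$ our spaces depend on the embedding of $N$, and we do not treat their intrinsic variants. Nor do we address weak approximation by \emph{smooth} maps, which can fail even for compact targets and integer $sp$ \cite{Bethuel20,DVS}.

\section{Proof of the main result}

\subsection{Notation and tools}
By the Morrey embedding we may assume that $sp\le m$. Let $k=\floor{sp}$ and let $d$ be the largest integer smaller than $sp$. We fix $\varepsilon\in(0,1)$ such that
\[
\beta:=m-sp+\varepsilon p<m-d.
\]

The side length of a cube $Q$ is $\ell(Q)$, and $tQ$ is the open concentric cube of side $t\ell(Q)$. We set $Q_t(x)=x+(-t,t)^m$. An \emph{$h$-cube} is a closed cube of the grid with vertices $h\Z^m$. The closed $t$-neighborhood of a set $A$ for the maximum norm is $A^{+t}$. We fix a nonnegative $\chi\in C_c^\infty(Q_1(0))$ whose integer translates sum to $1$, and a smooth map $\Pi:\R^\nu\to\R^\nu$ which is the nearest point projection onto $N$ near $N$. All maps are Borel and defined everywhere.

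For an open set $A\subset\R^m$, let $[f]_A^p=\int_A\abs{D^sf}^p$ if $s$ is an integer, and
\[
[f]_A^p=\int_A\int_A\frac{\abs{D^{\floor s}f(x)-D^{\floor s}f(y)}^p}{\abs{x-y}^{m+\sigma p}}\,dy\,dx\qquad\text{if }\sigma=s-\floor s>0.
\]
Restricting the integration in $x$ in $[f]^p_{\R^m}$ defines an absolutely continuous measure $\mu_f$ with $[f]_A^p\le\mu_f(A)$. The norm and the oscillation at scale $\ell$ are
\[
\norm f_{A,\ell}^p=[f]_A^p+\sum_{0\le i<s}\ell^{(i-s)p}\int_A\abs{D^if}^p,\qquad
\omega_{A,\ell}(f)=\inf_{c\in\R^\nu}\norm{f-c}_{A,\ell}^p .
\]
We omit $\ell$ when $\ell=1$, so that $\norm f^p_{\ell A,\ell}=\ell^{m-sp}\norm{f(\ell\,\cdot)}_A^p$. The same notation is used in other dimensions. We rely on the following standard facts.

\begin{enumerate}
\item[(P1)] If $A$ is a cube or a ball of diameter comparable to $\ell$, there is a polynomial $P$ of degree less than $s$ with $\norm{f-P}_{A,\ell}\le C[f]_A$. One can take $P=0$ if $f$ vanishes on half of $A$.
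\item[(P2)] If $\zeta$ is a cutoff function at scale $\ell$, supported in $A$ at distance at least $c\ell$ from $\partial A$, then $\norm{\zeta f}_{\R^m,\ell}\le C\norm f_{A,\ell}$. If the supports of the $f_i$ have bounded overlap, then $\norm{\sum f_i}_{A,\ell}^p\le C\sum\norm{f_i}_{A,\ell}^p$. If the sets $A_i\subset A$ have bounded overlap, then $\sum[f]_{A_i}^p\le C[f]_A^p$, and likewise for the norms.
\item[(P3)] On the whole space or on a smooth bounded open set,
\[
\norm{fg}\le C(\norm f_{L^\infty}\norm g+\norm g_{L^\infty}\norm f).
\]
If $G$ is smooth, $G(0)=0$ and $\norm f_{L^\infty}\le M$, then $\norm{G\circ f}\le C(G,M)\norm f$. See \cite[Chapters 4 and 5]{RS}; for integer $s$ this follows from the Gagliardo--Nirenberg inequalities.
\item[(P4)] Let $sp=k$ and let $\phi\in C_c^\infty(B^k;[0,1])$ equal $1$ on $B^k_{1/2}$. Then
\[
\Bigl\lVert\sum_{i\ge0}b_i\phi(2^i\cdot)\Bigr\rVert_{\R^k}^p\le C\sum_{i\ge0}\abs{b_i}^p.
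\]
For $s\ge1$ this holds because the derivatives of the summands have supports with bounded overlap. For $s<1$ it follows from Young's convolution inequality and the bound $\norm{\phi(2^i(\cdot+y))-\phi(2^i\cdot)}_{L^p}\le C2^{-is}\min\{1,2^i\abs y\}$.
\end{enumerate}

We use the opening technique \cite{BL,BPVS15} in the following probabilistic form.

\begin{lemma}\label{lemAverage}
Let $A\subset\R^e$ and $A'\subset\R^{e'}$ be open balls or cubes. Let $\Psi_a:A\to A'$ be smooth maps depending measurably on a random parameter $a$. Assume that $\abs{D^i\Psi_a}\le M$ for $1\le i\le s+1$, and that $\E\abs{\Psi_a^{-1}(Z)}\le M\abs Z$ for all Borel sets $Z$. Then, for every $f\in W^{s,p}(A')$,
\[
\E\norm{f\circ\Psi_a}_A^p\le C\norm f_{A'}^p .
\]
\end{lemma}

\begin{proof}
For the integer orders $i\le s+1$, the estimate follows from the chain rule when $f$ is smooth, and then by density. If $s$ is not an integer, the $K$-functionals of the couple $(W^{\floor s,p},W^{\floor s+1,p})$ thus satisfy $\E K(t,f\circ\Psi_a)^p\le CK(t,f)^p$. It suffices to integrate against $t^{-1-\sigma p}\,dt$.
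\end{proof}

The hypothesis on $Z$ holds if the law of $\Psi_a(x)$ has a density bounded uniformly in $x$, for instance if $\Psi_a=\Psi+a$ with $a$ uniform in a ball. By the substitution $y=x-a$, it also holds for $\Psi_a=\Psi(\cdot-a)+a$. It implies that a given null set almost surely has a null preimage, which we use without further mention.

A first application makes a map constant near the boundary.

\begin{lemma}\label{lemExtend}
Let $w\in W^{s,p}(B^e;N)$ and $0<\rho<1$. There are $y_1\in N$ and $\bar w:\R^e\to N$ such that $\bar w=w$ on $B^e_\rho$, $\bar w=y_1$ outside $B^e$, and $\norm{\bar w-y_1}^p_{\R^e}\le C_\rho\,\omega_{B^e}(w)$.
\end{lemma}

\begin{proof}
Let $3\gamma=1-\rho$ and $\Psi(x)=\zeta(x)x$, where $\zeta\in C_c^\infty(B_{\rho+2\gamma};[0,1])$ equals $1$ on $B_{\rho+\gamma}$. Let $c$ realize $\omega_{B^e}(w)$. By Lemma~\ref{lemAverage}, for some $a\in B_\gamma$ the map $\bar w=w(\Psi(\cdot-a)+a)$ satisfies $\norm{\bar w-c}_{B_2}^p\le C\omega_{B^e}(w)$. It equals $y_1=w(a)$ outside $B^e$, whence $\abs{y_1-c}^p\le C\omega_{B^e}(w)$. We conclude by (P2).
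\end{proof}

We shall need many averaged estimates to hold at once. The method of conditional expectations provides this.

\begin{lemma}\label{lemChoice}
Consider finitely many nonnegative integrable functions $X_\iota$ of finitely many independent variables $a_z$. Assume that each $X_\iota$ depends on at most $L$ variables, and that each variable enters at most $L$ functions. Then, with positive probability, $X_\iota\le(2L)^L\,\E X_\iota$ for all $\iota$.
\end{lemma}

\begin{proof}
Reveal the variables one at a time. By Markov's inequality, at each step there is a probability at least $1/2$ that none of the conditional expectations involved grows by a factor larger than $2L$. Each of them is involved at most $L$ times.
\end{proof}

The next estimate, of Campanato type, replaces the Gagliardo--Nirenberg inequality in the control of lower order terms.

\begin{lemma}\label{lemCampanato}
Let $0<t\le1$. If $\norm f_{\R^m}^p\le\lambda$ and $[f]^p_{Q_\rho(x)}\le\lambda\rho^\beta$ for $t\le\rho\le1$, then there is a constant $c$ with $\abs c^p\le C\lambda$ and $\norm{f-c}^p_{Q_t(x),t}\le C\lambda t^\beta$.
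\end{lemma}

\begin{proof}
For $\rho=t,2t,4t,\ldots\le1$, let $P_\rho$ be given by (P1) on $Q_\rho(x)$. The mean of $\abs{f-P_\rho}^p$ on this cube is at most $C\lambda\rho^{\varepsilon p}$. Hence $\abs{D^i(P_\rho-P_{2\rho})(x)}\le C\lambda^{1/p}\rho^{\varepsilon-i}$, while $\abs{D^iP_\rho(x)}\le C\lambda^{1/p}$ for the largest $\rho$. Since $0<\varepsilon<1$, summation gives $\abs{P_t(x)}\le C\lambda^{1/p}$ and $\abs{D^iP_t(x)}\le C\lambda^{1/p}t^{\varepsilon-i}$ for $i\ge1$. Take $c=P_t(x)$.
\end{proof}

\subsection{Replacement at one scale}
Let $K^i$ be the $i$-skeleton of the unit grid. We construct a smooth version of White's retraction onto $K^k$ \cite{White}. It plays the role of the thickening of \cite{BPVS15}.

For $x\in\R^m$, let $\hat x_i$ be a point of $\Z+\frac12$ nearest to $x_i$, and let $t_i=\abs{x_i-\hat x_i}$. If $k<m$, let $\tau(x)$ be the $(k+1)$th smallest of the $t_i$. This is the distance, in the maximum norm, to a periodic union $T$ of planes of dimension $m-k-1$. If $k=m$, let $\tau=1/2$ and $T=\emptyset$. A small multiple of the regularized distance \cite[Chapter VI]{Stein} gives $r\in C^\infty(\R^m\setminus T)$ with
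\[
c\tau\le r\le\tau/2,\qquad\abs{Dr}\le1/2,\qquad\abs{D^ir}\le C_i\tau^{1-i}.
\]
We also cover $\R^m\setminus T$ by Whitney cubes $W$, with a partition of unity $(\chi_W)$ subordinate to the cubes $\frac32W$. The cubes $2W$ have bounded overlap, and on $2W$ the length $\ell(W)\le1/4$ is comparable to $r$, with a small ratio. Since $k+1>sp$,
\begin{equation}\label{eqWhitney}
\sum_{W\subset Q_R(x)}\ell(W)^{m-sp}\le C_R .
\end{equation}

Let $\theta:\R\to[-\frac12,\frac12]$ be smooth, equal to $\pm\frac12$ for $\pm t\ge\frac1{4m}$, and strictly increasing in between. Define
\[
\Phi_i(x)=\hat x_i+\theta\Bigl(\frac{x_i-\hat x_i}{r(x)}\Bigr),\qquad x\notin T .
\]
If $t_i\ge r(x)$, then $\Phi_i(x)$ is the integer nearest to $x_i$. This happens for at least $m-k$ indices. Hence $\Phi$ is smooth outside $T$, satisfies $\abs{D^i\Phi}\le C_i\tau^{-i}$, and maps each $1$-cube $q$ into $q\cap K^k$.

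Suppose that $k\ge1$. For a $k$-face $F$ with center $x^F$ and set of directions $I$, let
\begin{gather*}
\pi_F(x)=\frac{x_I-x^F_I}{r(x)}\in\R^k,\qquad\Theta_F(y)=x^F+\sum_{i\in I}\theta(y_i)e_i\in F,\\
O_F=\bigl\{x\notin T:\abs{\pi_F(x)}<1,\text{ and }\abs{x_i-x_i^F}<\tfrac12\text{ for }i\notin I\bigr\}.
\end{gather*}
On $O_F$ we have $I=\{i:t_i<\tau\}$. So the sets $O_F$ are disjoint, and $\Phi=\Theta_F\circ\pi_F$ on $O_F$. By the choice of $\theta$, the preimage under $\Phi$ of the relative interior of $F$ lies in $O_F$, and $\Theta_F(y)\in\partial F$ when $\abs y\ge1/4$.

\begin{lemma}\label{lemLift}
Let $f\in W^{s,p}(B^k)$ vanish outside $B^k_{1/2}$. Let $L_Ff=f\circ\pi_F$ on $O_F$ and $L_Ff=0$ elsewhere. Then $\norm{L_Ff}_{\R^m}\le C\norm f_{B^k}$.
\end{lemma}

\begin{proof}
Suppose that $2W$ contains a point $x\in O_F$ with $\abs{\pi_F(x)}\le1/2$. Then $\abs{x_i-x_i^F}\le\frac12-\tau(x)$ for $i\notin I$, and $2W\subset O_F$ because $\ell(W)/r$ is small. If two points $x,x'\in2W$ differ only in the coordinates of $I$, then
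\[
\abs{x-x'}\le r(x)\abs{\pi_F(x)-\pi_F(x')}+\abs{r(x)-r(x')},
\]
so $\abs{x-x'}\le2r(x)\abs{\pi_F(x)-\pi_F(x')}$. Hence $\abs{2W\cap\pi_F^{-1}(Z)}\le C\ell(W)^m\abs Z$. After rescaling, Lemma~\ref{lemAverage} for a single map gives $\norm{\chi_WL_Ff}_{\R^m}^p\le C\ell(W)^{m-sp}\norm f_{B^k}^p$. We sum using (P2) and \eqref{eqWhitney}.
\end{proof}

Call a map \emph{admissible} on a set if it is essentially bounded there and takes its values in $N$ almost everywhere there. Call a set \emph{$h$-sparse} if it is a countable union of cubes $Z_\alpha$ such that
\begin{equation}\label{eqSparse}
\sum_{Z_\alpha\cap q\ne\emptyset}\bigl(\ell(Z_\alpha)/h\bigr)^{m-d}\le\eta_0\qquad\text{for every $h$-cube $q$}.
\end{equation}
Here $\eta_0\in(0,1/2)$ is a small constant, depending only on $m$, which is fixed in the next proof. Such a set covers at most a fraction $\eta_0$ of each $h$-cube.

The next lemma makes a perturbation $u+g$ of $u$ admissible on a given union of cubes. The point is that the energy of $g$ enters the estimate only near the boundary of this union. We say that $N$ has the \emph{small trimming property} if the conclusion of Definition~\ref{defTrim} holds whenever $\omega(w)$ is sufficiently small.

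\begin{lemma}\label{lemStep}
Assume that $sp\notin\N$ or that $N$ has the $(s,p)$-trimming property. Let $u\in W^{s,p}_{\mathrm{loc}}(\R^m;N)$, and let $g\in W^{s,p}(\R^m;\R^\nu)$ vanish outside an $h$-sparse set. Suppose that $u+g$ is admissible outside a Borel set $Y$. For every finite union $U$ of $h$-cubes there exists $g'\in W^{s,p}(\R^m;\R^\nu)$ such that
\begin{enumerate}
\item[(i)] $g'=g$ outside $U^{+5h}$;
\item[(ii)] $u+g'$ is admissible outside $Y^{+2h}\setminus U$;
\item[(iii)] for every $h$-cube $q\subset U^{+5h}$,
\[
\norm{g'}_{3q,h}^p\le C\omega_{7q,h}(u)+C[g]_{7q}^p,
\]
and the last term can be omitted if $3q\subset U$.
\end{enumerate}
The small trimming property suffices if $h^{sp-m}\omega_{7q,h}(u)$ is small enough for all $q\subset U$.
\end{lemma}

\begin{proof}
By scaling, let $h=1$. The function $\zeta_t=\sum_{z\in\Z^m\cap U^{+t}}\chi(\cdot-z)$ equals $1$ on $U^{+t}$ and vanishes outside $U^{+(t+1)}$. Define
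\[
\tilde\Phi=\id+\zeta_1(\Phi-\id),\qquad
\psi_a=\id+\sum_{z\in\Z^m\cap U^{+4}}\chi(\cdot-z)a_z,\qquad
\Psi_a=\psi_a\circ\tilde\Phi .
\]
Here the $a_z$ are independent and uniform in a ball centered at $0$, so small that $\abs{\psi_a-\id}$ and $\abs{D\psi_a-\id}$ are at most $1/2$. The map $\tilde\Phi$ sends each $1$-cube into itself. Thus $\Psi_a$ moves points by less than $2$ in the maximum norm, and it is the identity outside $U^{+5}$. For $y\in U^{+4}$, one of the coefficients $\chi(y-z)$ is at least $2^{-m}$, so the law of $\psi_a(y)$ has a bounded density.

\emph{Step 1: averaged estimates.} We claim that, for every $1$-cube $q$,
\begin{equation}\label{eqComposition}
\E\norm{f\circ\Psi_a}_{3q}^p\le C\norm f_{7q}^p .
\end{equation}
Indeed, we have
\[
f\circ\Psi_a=(1-\zeta_2)\,f\circ\psi_a+\zeta_2\sum_W\chi_W\,f\circ\Psi_a .
\]
Lemma~\ref{lemAverage} applies to the first term, because $\psi_a$ is bi-Lipschitz. In the second term only cubes with $2W\subset U^{+4}\cap5q$ matter. On these, Lemma~\ref{lemAverage} gives $\E\norm{\chi_Wf\circ\Psi_a}_{\R^m}^p\le C\ell(W)^{m-sp}\norm f_{7q}^p$ after rescaling. The claim follows from (P2) and \eqref{eqWhitney}.

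If $sp=k$, we set, for each $k$-face $F\subset U$,
\[
w_F=u\circ\psi_a\circ\Theta_F,\qquad g_F=g\circ\psi_a\circ\Theta_F\qquad\text{on }B^k .
\]
By Lemma~\ref{lemAverage}, whenever $F\subset\overline{3q}$,
\begin{equation}\label{eqFaces}
\E\,\omega(w_F)\le C\omega_{7q}(u),\qquad\E\norm{g_F}^p_{B^k}\le C\norm g_{7q}^p .
\end{equation}

For $q\subset U$ and $\rho\le1$, the set $K^i\cap q$ is covered by $C\rho^{-i}$ balls of radius $\rho$. As $\psi_a$ is $2$-Lipschitz, every cube $Z$ of side $\rho$ satisfies
\begin{equation}\label{eqHit}
\mathbb P\bigl(\psi_a(K^i\cap q)\cap Z\ne\emptyset\bigr)\le C\rho^{m-i}.
\end{equation}
Let $(Z_\alpha)$ be the cubes of the sparse set. By \eqref{eqSparse}, the number $X_q$ of those that meet $\psi_a(K^d\cap q)$ has expectation at most $C\eta_0$.

Finally, $u\circ\psi_a$ is almost surely bounded on $K^d\cap U$. To see this, write $u=\sum f_i$ almost everywhere on a large cube, with $f_i$ smooth and $\sum\norm{f_i}<\infty$. After setting $u$ equal to some $y_0\in N$ on a null set, we have $u\in N$ and $\abs u\le\abs{y_0}+\sum\abs{f_i}$ everywhere on that cube. Since $d<sp$, Lemma~\ref{lemAverage} and the Morrey embedding on the $d$-faces give $\E\sum_i\sup_{K^d\cap U}\abs{f_i\circ\psi_a}<\infty$.

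\emph{Step 2: choice of $a$.} We apply Lemma~\ref{lemChoice} to the $X_q$, to the quantities in \eqref{eqFaces}, and to those in \eqref{eqComposition} for $q\subset U^{+5}$, with $f=g$ and with $f=u-c_q$, where $c_q$ realizes $\omega_{7q}(u)$. Each of them depends only on nearby variables $a_z$, so $L$ depends only on $m$. We obtain a value of $a$ for which all these estimates hold without expectation, and for which the almost sure properties hold too. If $\eta_0$ is small, then $X_q<1$ for all $q\subset U$. Thus
\begin{equation}\label{eqAvoid}
g\circ\psi_a=0\quad\text{on }K^d\cap U .
\end{equation}

\emph{Step 3: definition of $g'$.} If $sp=k$, then $\Theta_F$ maps the complement of $B^k_{1/4}$ into $K^d\cap U$. So $w_F$ is bounded and $g_F$ vanishes there. Let $\tilde w_F$ be given by the trimming property. By \eqref{eqFaces}, the small trimming property suffices under the stated assumption. Set
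\[
g'=(u\circ\Psi_a-u)+\sum_{F\subset U}L_F(\tilde w_F-w_F)+\Bigl(g\circ\Psi_a-\sum_{F\subset U}L_Fg_F\Bigr),
\]
where the sums are absent if $sp\notin\N$. Since $O_F\subset U^{+1}$, where $\tilde\Phi=\Phi$, this means that $u+g'=\tilde w_F\circ\pi_F$ on the sets $O_F$ that appear, and $u+g'=(u+g)\circ\Psi_a$ elsewhere. Property (i) is clear.

At the points of $U\setminus T$ outside these sets $O_F$, we have $\tilde\Phi\in K^d\cap U$. By \eqref{eqAvoid}, the last bracket in the definition of $g'$ therefore vanishes on $U$, and $u+g'$ is admissible on $U$. If $x\notin Y^{+2}$, then $\Psi_a(x)\notin Y$. This proves (ii). Property (iii) follows from \eqref{eqComposition}, \eqref{eqFaces} and Lemma~\ref{lemLift}, since $\norm g_{7q}\le C[g]_{7q}$ by (P1).
\end{proof}

\subsection{Sufficiency of the trimming property}
We now apply Lemma~\ref{lemStep} at many scales, from the smallest to the largest.

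\begin{proposition}\label{propDensity}
If $sp\notin\N$ or if $N$ has the $(s,p)$-trimming property, then bounded maps are strongly dense in $W^{s,p}(B^m;N)$. If $sp=m$, the small trimming property suffices.
\end{proposition}

\begin{proof}
By a dilation and Lemma~\ref{lemExtend}, it is enough to approximate a map $u:\R^m\to N$ with $u-y_0\in W^{s,p}(\R^m)$ for some $y_0\in N$.

An integer $H\ge10$ will be fixed in Step 4. It determines an integer $\Lambda\ge15H$ such that
\begin{equation}\label{eqLambda}
3^m(15H)^{m-d}\Lambda^{-(m-d-\beta)}\le\eta_0/2 .
\end{equation}
Let $\ell_j=\Lambda^{-j}$ and $h_j=\ell_j/H$. A parameter $\lambda\ge1+\norm{u-y_0}^p_{\R^m}$ will tend to infinity. Constants $C$ are independent of $H$, $\Lambda$ and $\lambda$. Constants $C'$ may depend on $H$ and $\Lambda$, but not on $\lambda$.

\emph{Step 1: selection of cubes.} Let $\mu\ge\mu_u$ be an absolutely continuous measure of mass at most $1+[u]^p_{\R^m}$. An $\ell_j$-cube $Q$ is \emph{bad}, of generation $j$, if $\mu(Q)>\lambda\ell_j^\beta$. There is no bad cube of generation $0$. A point is \emph{$j$-regular} if it lies in no cube $3Q$ with $Q$ bad of generation at most $j$. A bad cube of generation $j$ is \emph{selected} if its center is $(j-1)$-regular. We write $\cS$ for the family of selected cubes, and $\cS_j$, $\cS_{\le j}$, $\cS_{>j}$ for its parts of given generations. Each $\cS_j$ is finite. We record four properties.

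\begin{enumerate}
\item[(S1)] If $Q$ is bad but not selected, then $9Q\subset5Q'$ for a selected $Q'$ of earlier generation. In particular, the points outside $\bigcup_{\cS_{\le j}}5Q$ are $j$-regular.
\item[(S2)] We have $\lambda\sum_{\cS}\ell(Q)^\beta\le\mu(\bigcup_\cS Q)$. The cubes of $\cS_{>j}$ contained in a given $\ell_j$-cube satisfy $\sum\ell(Q)^\beta\le\ell_j^\beta$.
\item[(S3)] If $x$ is $j$-regular and $\ell_{j+1}\le t\le1$, there is $c$ with $\abs{c-y_0}^p\le C'\lambda$ and
\[
\mu(Q_t(x))+\norm{u-c}^p_{Q_t(x),t}\le C'\lambda t^\beta .
\]
\item[(S4)] The cubes $15Q$, for $Q\in\cS_{>j}$, satisfy \eqref{eqSparse} with $h=h_j$ and with $\eta_0/2$ in place of $\eta_0$.
\end{enumerate}

For (S1), the center of $Q$ lies in $3Q_1$ for a bad cube $Q_1$ of earlier generation. We repeat this until we reach a selected cube $Q'$. The centers of $Q$ and $Q'$ are then at distance at most $\frac32\ell(Q')\Lambda/(\Lambda-1)$ in the maximum norm, which gives the inclusion.

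For (S2), a selected cube is contained in no bad cube of earlier generation. So selected cubes have disjoint interiors, and an $\ell_j$-cube containing a cube of $\cS_{>j}$ has $\mu$-measure at most $\lambda\ell_j^\beta$. In particular, $\bigcup_\cS15Q$ has volume $O(1/\lambda)$.

For (S3), when $i\le j$ the cube $Q_{\ell_i}(x)$ meets at most $3^m$ cubes of generation $i$, none of them bad. Thus $\mu(Q_\rho(x))\le3^m\Lambda^\beta\lambda\rho^\beta$ for $\ell_{j+1}\le\rho\le1$, and Lemma~\ref{lemCampanato} applies.

For (S4), the cubes $Q$ for which $15Q$ meets a given $h_j$-cube lie in $3^m$ cubes of generation $j$. We conclude by (S2), \eqref{eqLambda} and the inequality
\[
(\ell(Q)/\ell_j)^{m-d}\le\Lambda^{-(m-d-\beta)}(\ell(Q)/\ell_j)^\beta .
\]

\emph{Step 2: the late generations.} Let $\cS^0$ be the family selected with $\mu=\mu_u$. Let $\Omega$, $\Omega_{\le J}$ and $\Omega_{>J}$ be the unions of the cubes $5Q$ over $\cS^0$, $\cS^0_{\le J}$ and $\cS^0_{>J}$. We claim that, for each large $\lambda$, there are an integer $J$ and a map $g$ vanishing outside $\Omega_{>J}$ such that
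\begin{equation}\label{eqStart}
\norm g_{\R^m,h_J}^p\le1/\lambda\qquad\text{and}\qquad u+g\text{ is admissible outside }\bigcup\nolimits_{\cS^0_{\le J}}9Q .
\end{equation}

We start with a H\"older truncation, in the spirit of \cite{Maly}. In this step $W$ runs over Whitney cubes of $\Omega$, with partition of unity $(\chi_W)$, and $P_W$ is given by (P1) for $u$ on $2W\subset\Omega$. By (P2), the series in
\[
v=u-\sum_W\chi_W(u-P_W)
\]
converges in $W^{s,p}(\R^m)$. Outside $\Omega$ we have $v=u$, and (S3) holds for all $t\le1$. So $v$ is essentially bounded there, by Lebesgue's differentiation theorem.

Given $y\in\Omega$, let $x\notin\Omega$ be a nearest point. Let $t=C\abs{x-y}$ be such that $Q_t(x)$ contains all the cubes $2W$ containing $y$. As $\abs\Omega$ is small, $t\le1$. By (S3) and (P1), the means of $\abs{u-c}^p$ and $\abs{u-P_W}^p$ on these cubes are at most $C'\lambda t^{\varepsilon p}$. Hence $\abs{v(y)-c}+\dist(c,N)\le C'\lambda^{1/p}t^\varepsilon$. Thus $v$ is bounded, and $\Pi(v(y))\in N$ when $\dist(y,\R^m\setminus\Omega)$ is small enough. By (P3), the map $g_*=\Pi\circ v-u$ belongs to $W^{s,p}(\R^m)$. It vanishes outside $\Omega$.

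Now let $g=\sum_z\chi(\cdot/h_J-z)\,g_*$, where the sum runs over the $z\in\Z^m$ such that $A_z=Q_{h_J}(h_Jz)$ is disjoint from $\Omega_{\le J}$. On such a cube, $g_*$ and its derivatives vanish almost everywhere outside $\Omega_{>J}$, and by (S4) this set covers less than half of $A_z$. By (P1) and (P2),
\[
\norm g^p_{\R^m,h_J}\le C\sum_z[g_*]^p_{A_z}\le C\mu_{g_*}(\Omega_{>J}),
\]
which tends to $0$ as $J\to\infty$. If $y\notin\Omega_{\le J}^{+2h_J}$, then $(u+g)(y)=\Pi(v(y))$ and $\dist(y,\R^m\setminus\Omega)\le Ch_J$. This gives \eqref{eqStart} for $J$ large.

\emph{Step 3: the remaining generations.} From now on $\cS$ is the family selected with
\[
\mu=\mu_u+\mu_g+\sum_{0\le i<s}h_J^{(i-s)p}\abs{D^ig}^p\,dx .
\]
We have $\norm g^p_{A,h_J}\le\mu(A)$. By (S2) and the absolute continuity of $\mu_u$,
\begin{equation}\label{eqTotal}
\vartheta(\lambda):=\lambda\sum_{Q\in\cS}\ell(Q)^\beta\le\mu_u\Bigl(\bigcup\nolimits_\cS Q\Bigr)+\frac1\lambda\longrightarrow0\qquad(\lambda\to\infty).
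\end{equation}
The cubes of $\cS^0$ are still bad. By (S1), $u+g$ is therefore admissible outside $Y_{J+1}=\bigcup_{\cS_{\le J}}9Q$.

Let $Q\in\cS_j$ with $j\le J$. The $H$ cubes $Q^{+ih_j}$, for $5H\le i<6H$, lie between $11Q$ and $13Q$. Call \emph{shells} the open $10h_j$-neighborhoods of their boundaries, in the maximum norm. They lie in $15Q$. For $Q'\in\cS_{>j}$, the cube $15Q'$ meets at most $22$ shells, and it meets none unless $Q'\subset\overline{17Q}$. By (S2), one of the $H$ cubes, say $\hat Q$, has a shell $\Sigma_Q$ with
\begin{equation}\label{eqShell}
\sum_{Q'\in\cS_{>j},\;15Q'\cap\Sigma_Q\ne\emptyset}\ell(Q')^\beta\le\frac{22\cdot17^m}{H}\,\ell_j^\beta .
\end{equation}
Let $U_j=\bigcup_{Q\in\cS_j}\hat Q$. Applying (S3) at the center of $Q$, we also get
\begin{equation}\label{eqFresh}
\mu(15Q)+\omega_{15Q,h_j}(u)\le C'\lambda\ell_j^\beta .
\end{equation}

Set $g_{J+1}=g$. For $j=J,\dots,1$, let $g_j$ be obtained from $g_{j+1}$ by Lemma~\ref{lemStep} with $h=h_j$, $U=U_j$ and $Y=Y_{j+1}$, and set $Y_j=Y_{j+1}^{+2h_j}\setminus U_j$. The lemma applies because $g_{j+1}$ vanishes outside the union of the cubes $15Q$ over $\cS^0_{>j}\cup\cS_{>j}$, which is $h_j$-sparse by (S4). If $sp=m$, its smallness assumption holds for large $\lambda$, because the right-hand side of \eqref{eqFresh} is at most $C'\vartheta(\lambda)$.

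Consider the part of $Y_{J+1}$ that comes from a cube $Q\in\cS_j$. Up to step $j$ it grows by at most $2\sum_{i\ge j}h_i<\ell_j$. It thus stays in $11Q\subset U_j$ and is removed at step $j$. Hence $Y_1=\emptyset$, and $u+g_1$ is a bounded map into $N$.

\emph{Step 4: the energy estimate.} For $Q\in\cS_j$ with $j\le J$, let
\[
e(Q)=\sum_{q\subset\hat Q^{+5h_j}}\norm{g_j}^p_{3q,h_j},
\]
where $q$ runs over $h_j$-cubes. We claim that, for every open set $A$ and $1\le j\le J+1$,
\begin{equation}\label{eqPaste}
[g_j]_A^p\le C\norm g^p_{A,h_J}+C\sum_{i=j}^J\;\sum_{Q\in\cS_i,\;15Q\cap A\ne\emptyset}e(Q).
\end{equation}
Let $i(x)$ be the smallest $i\in\{j,\dots,J\}$ such that $x\in U_i^{+5h_i}$, and let $h(x)=h_{i(x)}$. If there is no such $i$, let $i(x)=J+1$ and $h(x)=h_J$. Then $g_j=g_i$ near $x$ whenever $j\le i\le i(x)$. This proves \eqref{eqPaste} for integer $s$.

For noninteger $s$, consider pairs $x,y\in A$, and assume by symmetry that $i=i(x)\le i(y)$. Then $g_j=g_i$ near both points. If $i=J+1$, the pair is accounted for in $[g]_A^p$. If $i\le J$ and $\abs{x-y}<h_i$, it is accounted for in some $e(Q)$ of the sum. The remaining pairs satisfy $\abs{x-y}\ge\max\{h(x),h(y)\}$, so they contribute at most
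\[
C\int_Ah(x)^{-\sigma p}\abs{D^{\floor s}g_{i(x)}(x)}^p\,dx .
\]
This is bounded by the lower order terms on the right-hand side of \eqref{eqPaste}. The claim is proved, with a constant independent of $J$.

Let $Q\in\cS_j$. If $q\subset\hat Q^{+5h_j}$ and $3q\not\subset U_j$, then $7q\subset\Sigma_Q$. By Lemma~\ref{lemStep}(iii), and then by \eqref{eqPaste} and \eqref{eqFresh},
\[
e(Q)\le C\omega_{15Q,h_j}(u)+C[g_{j+1}]^p_{\Sigma_Q}
\le C_0'\lambda\ell_j^\beta+C_0\sum_{Q'}e(Q'),
\]
where $Q'$ runs over the cubes in \eqref{eqShell} of generation at most $J$. The constant $C_0$ is independent of $H$ and $\Lambda$, so we may fix $H\ge44\cdot17^mC_0$. By \eqref{eqShell} and downward induction on $j$, we obtain $e(Q)\le2C_0'\lambda\ell(Q)^\beta$ for all $Q\in\cS_{\le J}$.

By \eqref{eqPaste}, \eqref{eqStart} and \eqref{eqTotal}, we conclude that $[g_1]^p_{\R^m}\le C/\lambda+C'\vartheta(\lambda)\to0$. Since $g_1$ vanishes outside a set of volume $O(1/\lambda)$, (P1) gives $\norm{g_1}_{B^m}\to0$.
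\end{proof}

\subsection{Necessity of the trimming property}
In this subsection $sp=k$ is an integer. For a ball $A$ and $w\in W^{s,p}(A;N)$, define the relaxed energy
\[
\cR(w,A)=\inf\Bigl\{\liminf_{n\to\infty}[w_n]_A^p: w_n\in(W^{s,p}\cap L^\infty)(A;N),\ w_n\to w\text{ in measure}\Bigr\}.
\]
It is lower semicontinuous by a diagonal argument. It is also superadditive on disjoint balls, and invariant under dilations in dimension $k$.

If $w_n\to w$ in measure and $[w_n]_A$ is bounded, then the polynomials given by (P1) are bounded in measure, hence bounded. So $(w_n)$ is bounded in $W^{s,p}(A)$ and converges to $w$ in $W^{s',p}(A)$ for every $s'<s$. In particular, $w$ is weakly approximable if and only if $\cR(w,A)<\infty$.

We first turn a weak approximation into a trimmed map. This is the counterpart of \cite[Lemma 2.2]{BPVS18}.

\begin{lemma}\label{lemGlue}
Let $w\in W^{s,p}(B^k;N)$ be essentially bounded outside $B^k_{1/4}$, and let $M=\omega(w)+\cR(w,B^k_{1/2})$ be finite. Then there is $\tilde w\in(W^{s,p}\cap L^\infty)(B^k;N)$ with $\tilde w=w$ outside $B^k_{1/2}$ and $\norm{\tilde w-w}^p_{B^k}\le CM$, where $C$ does not depend on $w$.
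\end{lemma}

\begin{proof}
We may assume that $M>0$. Take bounded maps $w_n$ into $N$ such that $f_n=w_n-w$ satisfies $\norm{f_n}^p_{B_{1/2}}\le CM$, and $f_n\to0$ in $W^{s',p}(B_{1/2})$ for some $s'$ with $s'p>k-1$.

Let $\varrho$ be smooth and nondecreasing, with $\varrho(t)=t$ outside $[0.30,0.44]$ and $\varrho=0.37$ on $[0.34,0.40]$. Let $\Psi(x)=\varrho(\abs x)x/\abs x$ and $\Psi_a=\Psi(\cdot-a)+a$, with $a$ uniform in $B_{0.02}$. This map sends the annulus $A=\{0.34<\abs{x-a}<0.40\}$ onto a sphere. Lemma~\ref{lemAverage} of order $s'$ in charts of this sphere, together with the Morrey embedding, gives $\E\norm{f_n\circ\Psi_a}^p_{L^\infty(A)}\to0$. By Lemma~\ref{lemAverage} and Markov's inequality, we can thus choose $a=a_n$ such that $v_n=w\circ\Psi_a$ and $\bar f_n=f_n\circ\Psi_a$ satisfy
\[
\norm{v_n-w}^p_{B^k}+\norm{\bar f_n}^p_{B_{1/2}}\le CM,\qquad\norm{\bar f_n}_{L^\infty(A)}\to0 .
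\]
Outside $B_{0.34}(a)$, the maps $v_n$ take their values in a fixed compact subset of $N$.

Let $\zeta$ be a cutoff function equal to $1$ on $B_{0.36}(a)$ and supported in $B_{0.38}(a)$, and set $\tilde w=\Pi(v_n+\zeta\bar f_n)$. For large $n$ this is a bounded map into $N$, and it equals $w$ outside $B_{1/2}$. The difference $\tilde w-v_n$ equals $\bar f_n$ on $B_{0.36}(a)$ and vanishes outside $B_{0.38}(a)$. On $A$,
\[
\tilde w-v_n=G_n\,\zeta\bar f_n,\qquad G_n=\int_0^1D\Pi(v_n+t\zeta\bar f_n)\,dt .
\]
Since $D\Pi$ is an orthogonal projection at the points of $N$, we have $\norm{G_n}_{L^\infty(A)}\le2$ in operator norm for large $n$. By (P3), $\norm{G_n}_A$ is bounded in $n$, and
\[
\norm{\tilde w-v_n}_A\le C\norm{\bar f_n}_A+C\norm{G_n}_A\norm{\bar f_n}_{L^\infty(A)}\le CM^{1/p}+o(1).
\]
We conclude with a partition of unity, taking $n$ large.
\end{proof}

Next comes a uniform boundedness principle. As in \cite{HL3,BPVS18,MVS}, it is obtained by placing many small copies of a map side by side.

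\begin{lemma}\label{lemBaire}
Let $p>1$. If the weakly approximable maps form a nonmeagre subset of $W^{s,p}(B^m;N)$, then there are $\eta,C>0$ such that $\cR(w,B^k_{1/2})\le C\omega(w)$ for every $w\in W^{s,p}(B^k;N)$ with $\omega(w)\le\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a bound near a constant map.} One of the closed sets $\{\cR(\cdot,B^m)\le M\}$, $M\in\N$, has an interior point $u$. We may assume that $u$ equals a constant $y_0\in N$ on some ball. Indeed, extend $u$ linearly to $\R^m$. At a Lebesgue point $x\in B^m$ of the density of $\mu_u$, Lemma~\ref{lemCampanato} gives $\omega_{Q_t(x),t}(u)=O(t^\beta)$. Rescale $Q_t(x)$ to $Q_1(0)$ and compose with $\Psi(\cdot-a)+a$, where $\abs a<1/4$, $\Psi(y)=(1-\zeta(y))y$, and $\zeta\in C^\infty_c(B_{1/4};[0,1])$ equals $1$ near $0$. The new map is constant on a ball. By Lemma~\ref{lemAverage}, for a suitable $a$ it is at distance $O(t^{\beta/p})$ from $u$.

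We now insert maps into that ball and rescale. This gives $\eta_1,M_1>0$ such that $\cR(b,B^m)\le M_1$ for every $b:\R^m\to N$ with $b=y_0$ outside $B^m$ and $\norm{b-y_0}_{\R^m}\le\eta_1$.

\emph{Step 2: reduction to dimension $k$.} We claim that there are $\eta_2,M_2>0$ such that $\cR(\bar b,B^k_{1/4})\le M_2$ for every $\bar b:\R^k\to N$ with $\bar b=y_0$ outside $B^k_{1/4}$ and $\norm{\bar b-y_0}_{\R^k}\le\eta_2$.

Write $x=(x',x'')\in\R^k\times\R^{m-k}$. Let $\Psi:\R^m\to\R^k$ be smooth, with $\Psi(x)=x'$ on $B^m_{3/4}$ and $\Psi=e_1$ outside $B^m_{7/8}$. By Lemma~\ref{lemAverage}, if $\eta_2$ is small then Step 1 applies to $b=\bar b(\Psi+a)$ for some $a\in B^k_{1/8}$. So there are bounded maps $b_n\to b$ in $L^p(B^m)$ with $\norm{b_n-y_0}_{B^m}^p\le M_1+\eta_1^p+1$.

Apply Lemma~\ref{lemAverage} to the maps $B^k_{1/2}\ni x'\mapsto(x',x'')$, with $x''$ uniform in $B^{m-k}_{1/4}$. By Fatou's lemma, for some $x''$ a subsequence of $b_n(\cdot,x'')$ converges in $L^p(B^k_{1/2})$ to $\bar b(\cdot+a)$, with seminorms bounded independently of $\bar b$. This proves the claim.

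\emph{Step 3: many copies.} Let $0<\omega(w)\le\eta$, and let $\bar w$ and $y_1$ be given by Lemma~\ref{lemExtend} with $\rho=1/2$. Take a smooth curve $\gamma:\R\to N$ with $\gamma(0)=y_0$ and $\gamma(1)=y_1$. The function
\begin{equation}\label{eqCapacity}
\varphi_I=\frac1I\sum_{i=2}^{I+1}\phi(2^i\cdot)
\end{equation}
is supported in $B^k_{1/4}$ and equals $1$ near $0$. By (P4), $\norm{\varphi_I}^p_{\R^k}\le CI^{1-p}$. By (P3), we thus have $\norm{\gamma\circ\varphi_I-y_0}_{\R^k}^p\le\eta$ for $I$ large.

Let $n=\floor{\eta/\omega(w)}$, choose $n$ disjoint balls $B_{2t}(x_i)$ on which $\varphi_I=1$, and set
\[
\bar b=\gamma\circ\varphi_I+\sum_{i=1}^n\Bigl(\bar w\Bigl(\frac{\cdot-x_i}{t}\Bigr)-y_1\Bigr).
\]
This map takes its values in $N$, and $\norm{\bar b-y_0}_{\R^k}^p\le C\eta$ by (P2) and scaling. For $\eta$ small, Step 2 gives $n\,\cR(w,B^k_{1/2})\le\cR(\bar b,B^k_{1/4})\le M_2$. Hence $\cR(w,B^k_{1/2})\le2M_2\,\omega(w)/\eta$.
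\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If $sp>m$, all maps are bounded. If $sp<m$ is not an integer, we apply Proposition~\ref{propDensity}. Let $sp=k\le m$. The same proposition shows that (d) implies (a). Clearly (a) implies (b), and (b) implies (c) by Baire's theorem. If $p=1$, then $W^{k,1}(B^k)\subset L^\infty$, so (d) holds with $\tilde w=w$.

Assume now that $p>1$ and that (c) holds. By Lemmas~\ref{lemBaire} and~\ref{lemGlue}, $N$ has the small trimming property. By Proposition~\ref{propDensity} in dimension $k$, bounded maps are strongly dense in $W^{s,p}(B^k;N)$. Hence $\cR(w,B^k_{1/2})\le\omega(w)$ for \emph{every} $w$, and Lemma~\ref{lemGlue} gives (d).
\end{proof}

We finally check that the obstruction does occur, with a cusp modeled on the first order examples of \cite{HS,BPVS17}.

\begin{proposition}\label{propExample}
For every $k\ge1$ there is a closed submanifold $N\subset\R^{k+1}$, diffeomorphic to $\R^k$, which fails the $(k/p,p)$-trimming property for all $p>1$.
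\end{proposition}

\begin{proof}
Let $N$ consist of the cusp $\{(e^{-t}\xi,t):\xi\in\Sp^{k-1},\ t\ge0\}$, closed smoothly by a disc in $\{t\le0\}$. Fix $1/p<\alpha<1$ and set
\[
f=\sum_{i\ge1}i^{-\alpha}\phi(2^i\cdot),\qquad w(x)=\Bigl(e^{-f(x)}\frac x{\abs x},f(x)\Bigr),\qquad w_n=w(2^{-n}\cdot).
\]
Where $\abs x$ is comparable to $2^{-i}$, we have $f\ge ci^{1-\alpha}-C$ and $\abs{D^jf}\le C_j2^{ij}$ for $j\ge1$. We estimate the first component of $w_n$ by a dyadic partition of unity and (P2), and the second by (P4). This shows that $w_n\in W^{s,p}(B^k;N)$, with
\[
\omega(w_n)\le C\sum_{i\ge n}\bigl(e^{-ci^{1-\alpha}}+i^{-\alpha p}\bigr)\longrightarrow0 .
\]

The trimming property would give bounded maps $\tilde w_n$, equal to $w_n$ outside $B_{1/2}$, with $\omega(\tilde w_n)\to0$. Recall that $W^{s,p}(B^k)$ embeds into VMO. Mollifying $\tilde w_n$ and projecting, we get continuous maps $v_n:\overline{B_{3/4}}\to N$ whose BMO seminorms tend to $0$, and which are as close as we wish to $w_n$ near the boundary. Let $\Gamma:N\to\Sp^k$ be a Lipschitz map that collapses the cusp to a point and is a homeomorphism from the open disc onto the complement of that point. Then $\Gamma\circ v_n$ is constant near the boundary and has degree $\pm1$. This is a contradiction, since maps with small BMO seminorm have degree zero \cite{BN}.
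\end{proof}

\section{Proof of the result on smooth maps}

Let $\cE=W^{s,p}$ if $s\le1$, and $\cE=W^{s,p}\cap W^{1,sp}$ if $s>1$. On a ball, $\cE$ contains $W^{s,p}\cap L^\infty$, and it equals $W^{s,p}$ if the dimension is at most $sp$. Composition on the left with a smooth compactly supported map is continuous on $\cE$ \cite{BM01,MS}; see also \cite{BPVS13} for vector-valued maps.

Let $\cK\subset N$ be compact. Let $\varrho\in C_c^\infty(\R^{2\nu};[0,1])$ equal $1$ near the diagonal of $\cK\times\cK$, with support close to this diagonal, and set
\[
\Xi(y,z)=y+\Pi\bigl(y+\varrho(y,z)(z-y)\bigr)-\Pi(y).
\]
Then $\Xi$ maps $N\times\R^\nu$ into $N$ and acts continuously on $\cE$. There is $\delta>0$ such that $\Xi(y,z)=z$ whenever $y,z\in\cK$ and $\abs{y-z}\le\delta$. Replacing $\varrho$ by $t\varrho$ gives a homotopy from $y$ to $\Xi(y,z)$, which is stationary when $y=z$.

Let $\cH$ be the closure of $C^\infty(\overline{B^m};N)$ in $\cE$. The map $\Xi$ shows that $\cH$ is stable under uniformly small perturbations.

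\begin{lemma}\label{lemChain}
Let $v\in\cH$ and $v'\in W^{s,p}(B^m;N)$ take their values in $\cK$. If $\norm{v-v'}_{L^\infty}\le\delta$, then $v'\in\cH$.
\end{lemma}

\begin{proof}
Take smooth maps $v_n$ into $N$ and $f_n$ into $\R^\nu$ that converge in $\cE$ to $v$ and $v'$. Then $\Xi(v_n,f_n)\to\Xi(v,v')=v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSmooth}]
If $sp\ge m$, bounded maps have vanishing mean oscillation, and it suffices to mollify and project \cite{SU,BN}. Let $sp<m$ and $k=\floor{sp}$.

\emph{Sufficiency.} By a dilation and Lemma~\ref{lemExtend}, we may assume that the bounded map $u$ is defined on $Q_2(0)$. We use two known results. For every compact set $\cK\subset N$, some compact connected submanifold of $\R^\nu\times\R$ without boundary contains $\cK\times\{0\}$ and projects into $N$ \cite[Lemma 3.4]{BPVS17}. For a compact target, the maps on a cube that are smooth outside a finite union $T_0$ of planes of dimension $m-k-1$ are dense in $W^{s,p}$ \cite[Theorem 1.2]{Detaille}. We may thus assume that $u$ is bounded and smooth outside such a set $T_0$.

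Let $1/h$ be a large integer, and let $U$ be the union of the $h$-cubes in $[-1,1]^m$ that meet $T_0^{+h}$. There are $O(h^{k+1-m})$ of them. Take $\Phi$, $\tilde\Phi$, $\psi_a$ and $\Psi_a$ as in the proof of Lemma~\ref{lemStep}, at scale $h$. By \eqref{eqComposition}, (P1) and (P2),
\[
\E\norm{u\circ\Psi_a-u}_{B^m}^p\le C\sum_{q\subset U^{+5h}}\norm u^p_{7q,h}\le C[u]^p_{U^{+8h}}+Ch^{k+1-sp}\norm u^p_{L^\infty}\longrightarrow0
\]
as $h\to0$. By \eqref{eqHit} with $i=k$, the set $\psi_a(K^k\cap U)$ almost surely misses $T_0$. We fix such an $a$ and set $V=u\circ\psi_a$. It suffices to prove that $V\circ\tilde\Phi\in\cH$.

Let $K=K^k\cap[-1,1]^m$, and let $X$ be the union of $K$ and of the $h$-cubes of $[-1,1]^m$ that are not in $U$. The map $V$ is smooth near $X$. The maps $(1-t)\tilde\Phi+t\Phi$, for $0\le t\le1$, send $B^m\setminus T$ into $X$, and they belong to $W^{s,p}$ by \eqref{eqWhitney}. By (P3) and finitely many applications of Lemma~\ref{lemChain}, it suffices to prove that $V\circ\Phi\in\cH$.

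Continuous maps $K\to N$ are uniform limits of smooth ones. So, among the continuous maps $V:K\to N$ with $V\circ\Phi\in W^{s,p}$, Lemma~\ref{lemChain} shows that the property $V\circ\Phi\in\cH$ depends only on the homotopy class of $V$. In particular, it holds when $V$ is homotopic to a constant. Since the $(k-1)$-skeleton of $K$ is contractible in $K$, we may assume that $V=y_0$ on this skeleton. If $\pi_k(N)$ is trivial, then $V$ is homotopic to a constant, which settles case (b).

In case (c), we may further assume that each $b_F=V\circ\Theta_F$ is smooth and equals $y_0$ outside $B^k_{1/(8m)}$. Then
\[
V\circ\Phi=y_0+\sum_{F\subset K}L_F(b_F-y_0)\qquad\text{on }B^m .
\]
On a fixed ball in $B^k_{1/(4m)}\setminus B^k_{1/(8m)}$, insert into each $b_F$ a representative of the inverse class with small norm. The new map $V'$ is homotopic to a constant, so $V'\circ\Phi\in\cH$. By Lemma~\ref{lemLift}, applied in $W^{s,p}$ and also in $W^{1,k}$ if $s>1$, the map $V'\circ\Phi$ is arbitrarily close to $V\circ\Phi$ in $\cE$. Hence $V\circ\Phi\in\cH$.

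\emph{Necessity.} As $N$ is connected, we may assume that $k\ge1$. Represent a class of $\pi_k(N,y_0)$ by a smooth map $f:\Sp^k\to N$ equal to $y_0$ near the base point $\xi_0$. The map $u(x)=f(x'/\abs{x'})$, where $x'=(x_1,\dots,x_{k+1})$, is bounded and belongs to $W^{s,p}(B^m;N)$. Suppose that smooth maps $u_n$ into $N$ converge strongly to $u$.

Let $\Psi:\R^k\to\frac12\Sp^k\times\{0\}$ be smooth, of degree one, and equal to $(\xi_0/2,0)$ outside $B^k_{1/4}$. By Lemma~\ref{lemAverage}, for some small $a$ and along a subsequence, $b_n=u_n(\Psi+a)$ converges to $b=u(\Psi+a)$ in $W^{s,p}(B_2^k)$. The smooth map $b$ represents the given class. Each $b_n$ is homotopic to a constant and equals some $y_n$ outside $B^k_{1/4}$, with $y_n\to y_0$. If $sp>k$, the convergence is uniform, so the class is trivial.

Let $sp=k$, and let $\cK$ be a compact neighborhood of $y_0$. Replacing $b_n$ by $\Xi(b_n,b_n+y_0-y_n)$, we may assume that $y_n=y_0$. Let $v_n$ and $v$ be obtained by placing a reflected copy of $b$ next to $b_n$ and $b$ inside $B^k$. Then $v_n\to v$, each $v_n$ represents the inverse of the given class, and $v$ is homotopic to $y_0$.

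Enlarge $\cK$ so that it contains the range of a smooth homotopy. Along it, choose maps $v=v^0,\dots,v^I=y_0$, equal to $y_0$ outside $B^k$, with consecutive uniform distances at most $\delta$. Set $v_n^0=v_n$ and $v_n^i=\Xi(v_n^{i-1},v^i)$. By induction, $v_n^i$ equals $y_0$ outside $B^k$, represents the same class as $v_n$, and converges to $v^i$. Thus $v_n^I\to y_0$ in $W^{s,p}$. Since the class was arbitrary, $\pi_k(N)$ is negligible.
\end{proof}

\begin{remark}\label{remCusp}
Let $p>1$, $sp=k$ and $N=\{(e^{-t}\xi,t):\xi\in\Sp^k,\ t\in\R\}$. Then $\pi_k(N)\simeq\Z$ is negligible. Indeed, fix $y_0=(e^{-t_0}\xi_0,t_0)$, and let $\xi:\R^k\to\Sp^k$ be smooth, of any degree, and equal to $\xi_0$ outside $B^k$. Take $\varphi_I$ from \eqref{eqCapacity} and $\rho$ such that $\varphi_I=1$ on $B^k_\rho$, and set
\[
f=t_0+R\varphi_I,\qquad b=\bigl(e^{-f}\xi(\cdot/\rho),f\bigr).
\]
By (P3) and scaling, $\norm{b-y_0}_{\R^k}\le Ce^{-R}+C_R\norm{\varphi_I}_{\R^k}$. This is small if $R$ and then $I$ are large.

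Thus, for an integer $2\le p<m$, the triviality of $\pi_p(N)$ is not necessary for bounded maps in $W^{1,p}(B^m;N)$ to be strong limits of smooth maps, contrary to an assertion in the introduction of \cite{BPVS18}. The small representatives above leave every compact subset of $N$, so there is no conflict with the theory for compact targets.
\end{remark}

\end{document}
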